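\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Global regularity and finite-time blow-up for radially homogeneous
solutions of the 2D inhomogeneous incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study solutions of the 2D inhomogeneous incompressible Euler equations whose
density and vorticity are $0$-homogeneous, with $m$-fold and reflection symmetry.
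Let $\alpha$ be the ratio of the largest to the smallest density. Suleiman proved
global existence when $m>4\sqrt\alpha$ and the density is monotone and flat near
an edge of the fundamental sector, and conjectured that flatness is unnecessary.
We prove this conjecture and remove monotonicity as well: all such solutions are
global if $\alpha<\cot^2(\pi/m)$. For monotone densities we find the optimal
range. Solutions are global for every $\alpha$ if $m\ge4$, and for
$\alpha<7+4\sqrt3$ if $m=3$, while blow-up occurs for $m=3$ and every
$\alpha>7+4\sqrt3$. Without monotonicity, smooth profiles blow up in finite time
for every $m\ge3$ and every $\alpha>\cot^2(\pi/2m)$. This last number is also the
sharp threshold for the underlying elliptic theory.
\end{abstract}

\section{Introduction}
We are concerned with the motion of an ideal fluid of variable density in $\RR^2$,
\begin{equation}\label{eq:euler}
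\partial_t\rho+u\cdot\nabla\rho=0,\qquad
\rho(\partial_tu+u\cdot\nabla u)+\nabla p=0,\qquad \nabla\cdot u=0 .
\end{equation}
In terms of $u=\nabla^\perp\psi$ and $\Omega=\nabla^\perp\cdot(\rho u)$, the
system reads
\begin{equation}\label{eq:vort}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad
\partial_t\Omega+u\cdot\nabla\Omega=\tfrac12\nabla|u|^2\cdot\nabla^\perp\rho,\qquad
\nabla\cdot(\rho\nabla\psi)=\Omega .
\end{equation}
Local well-posedness is classical; see \cite{Danchin} and its references. Global
solutions exist near the Couette flow \cite{CWZZ}, and singularities have been
constructed in the presence of a force \cite{CLM}. Little is known about large
solutions of the unforced system.

\subsection{Radially homogeneous solutions}
For constant density, Elgindi and Jeong \cite{EJ} showed that $m$-fold symmetry
with $m\ge3$ gives a well-posedness theory that includes $0$-homogeneous
vorticities. The long-time dynamics of these solutions were described in
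\cite{EMS,CFQ}. Suleiman \cite{S} extended the local theory to \eqref{eq:vort}
under the condition $m>2\alpha(\rho)$, where $\alpha(\rho)=\sup\rho/\inf\rho$ is
the \emph{contrast}. The ansatz $\rho=P(t,\theta)$, $\Omega=g(t,\theta)$,
$\psi=|x|^2G(t,\theta)$ reduces \eqref{eq:vort} to
\begin{equation}\label{eq:1d}
\begin{rcases}
\partial_tg+2Gg'=-(4G^2+G'^2)P'\\
\partial_tP+2GP'=0\\
\LL_PG:=(PG')'+4PG=g
\end{rcases}
\end{equation}
where primes denote $\partial_\theta$. By \cite[Theorem~1.12]{S}, solutions of
\eqref{eq:1d} are global under three hypotheses:
\begin{enumerate}[label=(H\arabic*)]
\item the data are $m$-fold symmetric, $g_0$ is odd, $P_0$ is even, and
$m>4\sqrt{\alpha(P_0)}$;
\item $P_0$ is monotone on $[0,\pi/m]$;
\item $P_0$ is constant near $\pi/m$.
\end{enumerate}
The corresponding statement in the plane \cite[Theorem~1.13]{S} also requires
$m>2\alpha(P_0)$. It is conjectured in \cite[Figure~1.1]{S} that (H3) can be
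dropped. We know of no later progress on this question.

\subsection{Notation and functional setting}
Throughout, $m\ge3$ is an integer, $0<\gamma<1$, and
\[
L=\frac\pi m,\qquad \delta=\arctan\alpha^{-1/2}\in(0,\tfrac\pi4],
\]
where $\alpha$ is the contrast of the density at hand. A subscript $m$ on a
function space indicates $m$-fold symmetry. The scale-invariant space
$\mathring C^{j,\gamma}$ of \cite{EJ,S} is the space $C^{j,\gamma}$ on the
cylinder $(\log|x|,\theta)\in\RR\times\mathbb S^1$. A \emph{regular solution} of
\eqref{eq:vort} is an $m$-fold symmetric solution which, on compact time
intervals, is bounded in the sense that $\rho\in L^\infty_t\mathring C^{2,\gamma}$,
$\Omega\in L^\infty_t\mathring C^{1,\gamma}$ and $|\psi|\le C|x|^2$. Integrals and
norms in $\theta$ are over $[0,L]$ unless stated otherwise. We write $X\lesssim Y$
for $X\le CY$, and $X\approx Y$ for a two-sided bound.

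\begin{definition}
The data $(g_0,P_0)\in C^{1,\gamma}_m(\mathbb S^1)\times C^{2,\gamma}_m(\mathbb S^1)$
are \emph{symmetric} if $g_0$ is odd and $P_0$ is even and positive.
\end{definition}

\subsection{Main results}
\begin{theorem}[Global existence]\label{thm:global}
Let $(g_0,P_0)$ be symmetric, with contrast $\alpha$. Assume one of the following.
\begin{enumerate}[label=\normalfont(\Alph*)]
\item $\alpha<\cot^2(\pi/m)$.
\item $P_0$ is monotone on $[0,\pi/m]$, and either $m\ge4$, or $m=3$ and
$\alpha<7+4\sqrt3$.
\end{enumerate}
Then \eqref{eq:1d} has a global solution with
$(g,P)\in L^\infty(0,T;C_m^{1,\gamma}\times C_m^{2,\gamma})
\cap C([0,T];C_m^{1,\beta}\times C_m^{2,\beta})$
for all $T>0$ and $0<\beta<\gamma$. It is smooth if the data are, and it gives the
only regular solution of \eqref{eq:vort} with these data. In case
\textup{(A)}, $\|G(t)\|_{C^2}+\|P(t)\|_{C^1}\le Ce^{Ct}$.
\end{theorem}

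Condition (A) says that $L<\delta$, and the numerical condition in (B) says that
$L<\frac\pi4+\delta$. Since $\arctan x\ge\frac\pi4x$ on $[0,1]$, (H1) implies (A).
So both (H2) and (H3) can be deleted from the theorems of \cite{S}, as can the
condition $m>2\alpha$. If (H2) is kept, then for $m\ge4$ the contrast is
arbitrary. The next theorem shows that some restriction is needed otherwise.

\begin{theorem}[Finite-time blow-up]\label{thm:blowup}
Suppose that
\begin{enumerate}[label=\normalfont(\roman*)]
\item $m\ge3$ and $\alpha>\cot^2(\pi/2m)$, or
\item $m=3$ and $\alpha>7+4\sqrt3$.
\end{enumerate}
Then there are $C^\infty$ symmetric data of contrast $\alpha$, with $P_0$ monotone
on $[0,\pi/3]$ in case \textup{(ii)}, for which \eqref{eq:1d} has a smooth solution
on a finite interval $[0,T)$ satisfying
\[
\inf_{x\ne0}\frac{|u(t,x)|}{|x|}\longrightarrow\infty\qquad\text{as }t\uparrow T .
\]
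It gives the only regular solution of \eqref{eq:vort} with these data and the same
reflection symmetry.
\end{theorem}

Like all radially homogeneous solutions, these have infinite energy and are not
smooth at the origin. The threshold in (i) also governs the local theory, for data
that need not be homogeneous or reflection symmetric.

\begin{theorem}[Sharp range of the elliptic theory]\label{thm:local}
Let $\rho_0\in\mathring C^{1,\gamma}_m$ have positive infimum and contrast
$\alpha<\cot^2(\pi/2m)$. For each $f\in\mathring C_m^{0,\gamma}$, the equation
$\nabla\cdot(\rho_0\nabla\psi)=f$ has exactly one $m$-fold symmetric solution with
$|\psi|\lesssim|x|^2$, and
$\|\nabla^2\psi\|_{\mathring C^{0,\gamma}}\lesssim\|f\|_{\mathring C^{0,\gamma}}$.
If $\rho_0\in\mathring C_m^{2,\gamma}$ and $\Omega_0\in\mathring C_m^{1,\gamma}$,
then \eqref{eq:vort} has a unique regular solution for a short time. For every
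$\alpha>\cot^2(\pi/2m)$, uniqueness in the elliptic problem fails for some density
of contrast $\alpha$.
\end{theorem}

\begin{remark}[What remains open]
For monotone densities, Theorems \ref{thm:global} and \ref{thm:blowup} decide
every pair $(m,\alpha)$ except $(3,7+4\sqrt3)$. For general densities they show
that the scaling $m\approx\sqrt\alpha$ is optimal: solutions are global if
$m>\pi/\delta$ and may blow up if $m<\pi/(2\delta)$. We do not decide the range in
between, which includes small contrasts when $m=3,4$. Nor do we treat global
existence without reflection symmetry.
\end{remark}

\subsection{Ideas and outline of the paper}
Section \ref{sec:elliptic} studies $\LL_P$ and proves Theorem \ref{thm:local}. The
angle $\delta$, the quadrant estimate in Lemma \ref{lem:prufer}(i) and the
energy growth argument in Proposition \ref{prop:liouville} go back to Piccinini
and Spagnolo \cite{PS}. Section \ref{sec:local} gives a Lagrangian local theory
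for \eqref{eq:1d}, independent of \cite{S}.

Theorem \ref{thm:global} is proved in Section \ref{sec:global}. In case (A) we
show that the pressure is negative, so that the distance from a particle to the
origin is convex in time. For constant density this convexity was found in
\cite{EMS}. Here it limits the vorticity created on particles that approach the
origin. We combine it with an identity for three particles, a relative of the
cross-ratio identity of \cite{CFQ}. In case (B) we start from two observations of
\cite{S}: the forcing in the equation for $g$ has a sign, and trajectories are
trapped in $[0,L]$. Section \ref{sec:global} ends by showing that the first
alternative in the long-time dichotomy of \cite{S} always holds for nonzero data.

Theorem \ref{thm:blowup} is proved in Section \ref{sec:blowup}. There the flow
drives the density to a profile for which $\LL_P$ has a kernel. A comparable
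singularity occurs for the free-surface Dirichlet hyperbola \cite{LH}.

\section{The elliptic problem}\label{sec:elliptic}
\subsection{Boundary value problem}
Let $P$ be measurable and bounded between positive constants. Put
\[
\mu(P)=\min\Big\{\int P(\chi'^2-4\chi^2):\ \chi\in H^1_0(0,L),\ \|\chi\|_{L^2}=1\Big\}.
\]
Let $b$ and $d$ solve $\LL_Pb=\LL_Pd=0$ with
\[
b(0)=0,\quad (Pb')(0)=1,\qquad d(L)=0,\quad (Pd')(L)=-1 .
\]
Their Wronskian $W=P(b'd-bd')$ is the constant $b(L)$. By Sturm's theory,
$\mu(P)>0$ if and only if $b>0$ on $(0,L]$. In that case the solution of
$\LL_PG=g$, $G(0)=G(L)=0$ is
\begin{equation}\label{eq:green}
G(\theta)=-\frac1W\Big(d(\theta)\int_0^\theta bg+b(\theta)\int_\theta^Ldg\Big).
\end{equation}

\begin{lemma}\label{lem:prufer}
Let $P$ have contrast at most $\alpha$, let $\kappa>0$, and let $f\not\equiv0$
solve $(Pf')'+\kappa^2Pf=0$.
\begin{enumerate}[label=\normalfont(\roman*)]
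\item A zero of $f$ and a zero of $Pf'$ are at least $2\delta/\kappa$ apart.
\item If $P$ is Lipschitz and monotone, two zeros of $f$ are at least
$(\frac\pi2+2\delta)/\kappa$ apart.
\end{enumerate}
\end{lemma}
\begin{proof}
Normalize so that $\alpha^{-1/2}\le P\le\alpha^{1/2}$, and write
$\kappa f=R\sin\vartheta$, $Pf'=R\cos\vartheta$. Then
\begin{equation}\label{eq:prufer}
\vartheta'=\kappa(P^{-1}\cos^2\vartheta+P\sin^2\vartheta),\qquad
R'/R=\kappa(P^{-1}-P)\sin\vartheta\cos\vartheta .
\end{equation}
For $0\le\vartheta\le\frac\pi4$, convexity in $P$ gives
$\vartheta'\le\kappa(\alpha^{1/2}\cos^2\vartheta+\alpha^{-1/2}\sin^2\vartheta)$.
Crossing this octant therefore takes a length at least $\delta/\kappa$. The other
octants are symmetric, and (i) follows.

For (ii), assume by reflection that $P'\le0$. The angle defined by
$\tan\varphi=\kappa f/f'$ satisfies
$\varphi'=\kappa+(P'/P)\sin\varphi\cos\varphi\le\kappa$ in the first quadrant. So
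the first zero of $f'$ after a zero of $f$ is at distance at least $\pi/(2\kappa)$.
Apply (i) to the remaining part.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $P\in C^1_m(\mathbb S^1)$ be even and positive and satisfy \textup{(A)} or
\textup{(B)}. With constants depending only on $m$, $\inf P$ and $\sup P$, we have
on $[0,L]$
\[
b\approx\theta,\qquad d\approx L-\theta,\qquad W\approx1,\qquad
|b'|+|d'|\lesssim1,\qquad \mu(P)\gtrsim1 .
\]
Every nonzero eigenvalue $\kappa^2$ of the $2L$-periodic problem
$-(Pf')'=\kappa^2Pf$ satisfies $\kappa^2-4\gtrsim1$. In case \textup{(A)},
moreover,
\begin{equation}\label{eq:logder}
b'\approx1,\qquad -d'\approx1,\qquad
0\le\frac{4b}{b'}\le\frac1{L-\theta},\qquad 0\le-\frac{4d}{d'}\le\frac1\theta .
\end{equation}
\end{lemma}
\begin{proof}
Let $L_*=2\delta$ in case (A) and $L_*=\frac\pi4+\delta$ in case (B), so that
$L_*>L$. Extend $P|_{[0,L]}$ by constants. By Lemma \ref{lem:prufer}, the angle
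$\vartheta$ of $b$, for which $\kappa=2$, is at most $\pi$ on $[0,L_*]$. Since
$\vartheta'\approx1$ and $R\approx1$ by \eqref{eq:prufer}, the bounds on $b$ and
$W$ follow. Those on $d$ follow by reflection.

The same lemma shows that Dirichlet eigenvalues on $[0,L]$ satisfy
$\kappa\ge2L_*/L>2$, and hence $\mu(P)\gtrsim1$. Periodic eigenfunctions split
into odd and even ones. An odd one is a Dirichlet eigenfunction. If $f$ is even
and nonconstant, then $Pf'$ is a Dirichlet eigenfunction for $1/P$ with the same
eigenvalue, and $1/P$ satisfies the same hypothesis as $P$.

In case (A) we have $\vartheta\le\frac\pi2$ on $[0,\delta]$ and $\delta>L$, so
$b'\approx1$. Fix $\theta$ and replace $P$ on $[\theta,L]$ by the constant
$P(\theta)$. The contrast does not increase, so the continued solution
$b(\theta)\cos2x+\frac12b'(\theta)\sin2x$ has positive derivative for
$0\le x\le L-\theta$. Thus $4b/b'\le2\cot2(L-\theta)\le(L-\theta)^{-1}$. The
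argument for $d$ is the same.
\end{proof}

\subsection{A Liouville theorem}
\begin{proposition}\label{prop:liouville}
Let $\rho$ be positive, measurable and $m$-fold symmetric, with contrast
$\alpha<\cot^2(\pi/2m)$. If $\psi\in H^1_{\mathrm{loc}}(\RR^2)$ is $m$-fold
symmetric, $\nabla\cdot(\rho\nabla\psi)=0$ and $|\psi|\lesssim|x|^2$, then $\psi=0$.
\end{proposition}
\begin{proof}
A nonconstant $2L$-periodic eigenfunction has at least two zeros per period. By
Lemma \ref{lem:prufer}(i), the first nonzero eigenvalue for the weight
$\rho|_{\partial B_r}$ is thus at least $\kappa^2$, where $\kappa=4\delta/L>2$.
Let $e(r)=\int_{B_r}\rho|\nabla\psi|^2$, and let $\bar\psi$ be the $\rho$-weighted
mean of $\psi$ on $\partial B_r$. The flux through $\partial B_r$ vanishes, so for
almost every $r$,
\[
e(r)=\int_{\partial B_r}\rho(\psi-\bar\psi)\partial_r\psi
\le\frac r\kappa\Big(\int_{\partial B_r}\rho\,\frac{(\partial_\theta\psi)^2}{r^2}\Big)^{1/2}
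\Big(\int_{\partial B_r}\rho(\partial_r\psi)^2\Big)^{1/2}
\le\frac r{2\kappa}\frac{\mathrm de}{\mathrm dr}.
\]
Hence $r^{-2\kappa}e(r)$ is nondecreasing. Caccioppoli's inequality gives
$e(r)\lesssim r^4$, so $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The positive assertions are Theorems 1.4 and 1.5 of \cite{S}, where they are
proved for $m>2\alpha$. Apart from $m\ge3$, that inequality is used there only to
invoke the Liouville theorem \cite[Proposition~2.6]{S}, for densities of contrast
at most $\alpha$. Proposition \ref{prop:liouville} replaces it, and the proofs are
otherwise unchanged. For $\alpha>\cot^2(\pi/2m)$, Lemma \ref{lem:profiles} below
gives a smooth $P_*$ of contrast $\alpha$ with $\mu(P_*)=0$. If $\chi_*$ is the
minimizer, extended as an odd periodic function, then $|x|^2\chi_*(\theta)$ solves
the homogeneous equation.
\end{proof}

Theorem \ref{thm:local} is not used in the rest of the paper.

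\section{Local well-posedness for symmetric data}\label{sec:local}
Put $w=2G$ and $v=-G'$, so that $u=|x|(v\,\mathbf e_r+w\,\mathbf e_\theta)$ and
$w'=-2v$. Let $\phi(t,a)$ be the flow of $w$, with $\phi(0,a)=a$. A dot denotes the
time derivative along the flow. Functions of $(t,\theta)$ that appear together
with functions of the label $a$ are evaluated at $\theta=\phi(t,a)$. Define
\begin{equation}\label{eq:ode}
\dot y=vy,\qquad \dot k=y^2(v^2+w^2),\qquad y|_{t=0}=1,\quad k|_{t=0}=0 .
\end{equation}
Thus $y(t,a)$ is the distance to the origin of the particle starting from
$(\cos a,\sin a)$. For a solution of \eqref{eq:1d},
\begin{equation}\label{eq:lagr}
\partial_a\phi=y^{-2},\qquad P=P_0(a),\qquad P'=P_0'(a)\,y^2,\qquad
g=g_0(a)-P_0'(a)\,k .
\end{equation}

\subsection{Existence and continuation}
\begin{proposition}\label{prop:lwp}
Let $(g_0,P_0)$ be symmetric with $\mu(P_0)>0$. Then \eqref{eq:1d} has a solution
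on a maximal interval $[0,T_*)$ with $G$ odd, $P$ even and $\mu(P(t))>0$. It has
the regularity stated in Theorem \ref{thm:global} for $T<T_*$, and it is smooth if
the data are. If $T_*<\infty$, then $\|G(t)\|_{C^1}+1/\mu(P(t))$ is unbounded on
$[0,T_*)$.
\end{proposition}
\begin{proof}
In the variable $a$, the Dirichlet problem for $\LL_PG=g$ becomes
\begin{equation}\label{eq:bvp}
\partial_aw=-2y^{-2}v,\qquad
\partial_a(P_0v)=y^{-2}(2P_0w-g_0+P_0'k),\qquad w|_{a=0,L}=0 .
\end{equation}
Let $\mathcal U\subset C([0,L])^2$ be the open set of pairs $(y,k)$ with $y>0$ for
which \eqref{eq:bvp} is uniquely solvable. On $\mathcal U$, the solution
$(v,w)\in C^1$ depends smoothly on $(y,k)$. So \eqref{eq:ode} is an ODE in
$\mathcal U$, and it has a unique maximal solution. The function
$\phi=\int_0^ay^{-2}$ satisfies $\dot\phi=w$, so it is a diffeomorphism of
$[0,L]$. Then \eqref{eq:lagr} and $G=w/2$ define a solution of \eqref{eq:1d}. The
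function $\mu(P(t))$ is continuous and cannot vanish, so it stays positive.

Extend $y,k,v$ as even, and $w$ as odd, $2L$-periodic functions. Then
\eqref{eq:bvp} holds on $\RR$. If $y,k\in C^j$, then \eqref{eq:bvp} gives
$v,w\in C^{j+1}$, as far as the regularity of $g_0$ and $P_0'$ allows, and
\eqref{eq:ode} gives the same for $y,k$. The time derivative of \eqref{eq:bvp} is
treated likewise. So $y,k,v,w$ are $C^1$ in time with values in $C^{2,\gamma}$,
and smooth for smooth data. This gives the stated regularity.

Finally, suppose that $T_*<\infty$ and that $\|G\|_{C^1}+1/\mu(P)$ is bounded. By
\eqref{eq:ode}, $(y,k)$ converges as $t\uparrow T_*$ to a point of $\mathcal U$.
This contradicts maximality.
\end{proof}

\subsection{The pressure}
Define $Q$ by
\begin{equation}\label{eq:Q}
\frac{\ddot y}{y}=\dot v+v^2=w^2-\frac QP=:V .
\end{equation}
Let $\omega=G''+4G$ be the vorticity of $u$, and let $E(t)=\int v^2\dd\theta$.

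\begin{lemma}\label{lem:pressure}
The solution of Proposition \ref{prop:lwp} satisfies
\begin{align}
\dot\omega&=-P_0'P_0^{-2}\,y^2Q,\label{eq:omega}\\
-Q(\theta)&=\int_0^L\big[H\,(3w'^2-4w^2)+2\,\partial_\zeta H\,ww'\big](\zeta)\dd\zeta,
\label{eq:Qformula}
\end{align}
where $H(\theta,\zeta)=-\frac1{4W}(Pb')(\min\{\theta,\zeta\})\,(Pd')(\max\{\theta,\zeta\})$.
In particular, $\|Q\|_{L^\infty}\lesssim E$ under \textup{(A)} or \textup{(B)}.
\end{lemma}
\begin{proof}
We have $P\omega=g+P'v=g_0-P_0'k+P_0'y\dot y$. Differentiating in time gives
$P\dot\omega=P_0'y^2(V-w^2)$, which is \eqref{eq:omega}.

Next, $Q=P(w^2-v^2)-(Pv)^{\boldsymbol\cdot}$ and $(Pv)'=2Pw-g$. Since
$(\dot f)'=(f')^{\boldsymbol\cdot}-2vf'$ for any $f$,
\[
Q'=P'(w^2+v^2)+2Pww'+\dot g-2P\dot w=-2P\,\partial_tw .
\]
This identity and \eqref{eq:Q} are the two components of the momentum equation in
\eqref{eq:euler}, with $p=\frac12|x|^2Q$. They give $(Q'/P)'=4\partial_tv$, and so
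\[
(Q'/P)'+4Q/P=(w^2)''+4w^2-3w'^2,\qquad Q'(0)=Q'(L)=0 .
\]
The functions $Pb'$ and $Pd'$ solve the homogeneous equation, with vanishing
derivative at $0$ and at $L$ respectively. Hence $H$ is the Green's function of
this Neumann problem, and one integration by parts gives \eqref{eq:Qformula}. The
last claim follows from Lemma \ref{lem:bounds} and $w^2\lesssim E$.
\end{proof}

\subsection{Uniqueness in the plane}
\begin{proposition}\label{prop:unique}
The solution of Proposition \ref{prop:lwp} gives the only regular solution of
\eqref{eq:vort} with the same data and with $\rho$ even and $\psi$ odd in $\theta$.
Under \textup{(A)} or \textup{(B)}, it gives the only regular solution with these
data.
\end{proposition}
\begin{proof}
Put $s=\log|x|$ and $\Psi=|x|^{-2}\psi$. The elliptic equation becomes
\[
\mathcal E_\rho\Psi:=(\partial_s+2)\big(\rho(\partial_s+2)\Psi\big)
+\partial_\theta(\rho\,\partial_\theta\Psi)=\Omega .
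\]
The velocity on the cylinder is $(-\partial_\theta\Psi,(\partial_s+2)\Psi)$. The
forcing in \eqref{eq:vort} is a polynomial in the first derivatives of $\rho$ and
the derivatives of $\Psi$ of order at most two. By Schauder estimates, a regular
solution has $\Psi\in L^\infty_tC^{3,\gamma}$.

We claim that, for bounded $\Psi$ in the relevant symmetry class,
\begin{equation}\label{eq:cyl}
\|\Psi\|_{C^{2,\gamma}}\lesssim\|\mathcal E_{P(t)}\Psi\|_{C^{0,\gamma}},
\end{equation}
uniformly on compact time intervals. Expand $\Psi$ and $f=P^{-1}\mathcal E_P\Psi$
in the eigenfunctions of $-P^{-1}\partial_\theta P\partial_\theta$. The
coefficients satisfy $((\partial_s+2)^2-\kappa^2)\Psi_\kappa=f_\kappa$. The
eigenvalues that occur have $\kappa=0$ or $\kappa\ge\kappa_0>2$. This follows from
$\mu(P)>0$ for odd $\Psi$, and from Lemma \ref{lem:bounds} in general. The only
bounded solution is the convolution of $f_\kappa$ with $s\,e^{-2s}\mathbf 1_{s>0}$
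if $\kappa=0$, and with $-\frac1{2\kappa}e^{-2s-\kappa|s|}$ otherwise. These
kernels have a common integrable majorant. So
$\sup_s\|\Psi\|_{L^2_\theta}\lesssim\sup_s\|f\|_{L^2_\theta}$, and interior
Schauder estimates give \eqref{eq:cyl}.

Let $(\rho,\Omega,\Psi)$ be another solution, and put
$Z=\|\rho-P\|_{C^{1,\gamma}}+\|\Omega-g\|_{C^{0,\gamma}}$. Since
$\mathcal E_P(\Psi-G)=\Omega-g-\mathcal E_{\rho-P}\Psi$, estimate \eqref{eq:cyl}
gives $\|\Psi-G\|_{C^{2,\gamma}}\lesssim Z$. Thus $\rho-P$ and $\Omega-g$ solve
transport equations whose sources are $O(Z)$ in $C^{1,\gamma}$ and $C^{0,\gamma}$
respectively. The H\"older estimates for transport equations give
$Z(t)\lesssim\int_0^tZ$, so $Z=0$.
\end{proof}

\section{Global existence}\label{sec:global}
Conditions (A) and (B) are preserved by the flow, and so are the constants in
Lemma \ref{lem:bounds}. By Propositions \ref{prop:lwp} and \ref{prop:unique}, it
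suffices to bound $\|v\|_{L^\infty}$ on bounded time intervals.

\subsection{Arbitrary density profiles}
\begin{lemma}\label{lem:sign}
Under \textup{(A)}, we have $-Q(t,\theta)\approx E(t)$ and $V(t,\theta)\approx E(t)$
for all $t$ and $\theta$.
\end{lemma}
\begin{proof}
Since $|Q|+w^2\lesssim E$, it suffices to show that $-Q\gtrsim E$. Fix $\theta$
and put
\[
q=\frac{\partial_\zeta H}{H},\qquad p_1=\frac1\zeta,\qquad p_2=\frac1{L-\zeta},
\qquad \nu=p_2-p_1 .
\]
We have $q=-4b/b'$ for $\zeta<\theta$ and $q=-4d/d'$ for $\zeta>\theta$. By
\eqref{eq:logder}, $H\approx1$, $|q|\lesssim1$ and $-p_2\le q\le p_1$. Since $w$
vanishes at both endpoints, $\int\partial_\zeta(H\nu w^2)=0$. Adding this to
\eqref{eq:Qformula} and completing the square,
\[
-Q(\theta)=\int H\Big[3\Big(w'+\frac{q+\nu}3w\Big)^2+Sw^2\Big],\qquad
S=p_1^2+p_2^2-4-\frac{q^2-q\nu+\nu^2}3 .
\]
The function $S$ is concave in $q$. Its values at $q=-p_2$ and $q=p_1$ are
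$\frac23p_1^2+p_1p_2-4$ and $\frac23p_2^2+p_1p_2-4$. As $L<\frac\pi4$, we have
$p_1p_2\ge4/L^2>6$. So $S\ge2$ and $-Q(\theta)\ge2\int Hw^2$. On the other hand,
\eqref{eq:Qformula} and $|q|\lesssim1$ give $-Q(\theta)\ge\int H(2w'^2-Cw^2)$. A
convex combination of the two bounds yields $-Q(\theta)\gtrsim\int w'^2=4E$.
\end{proof}

In the next lemma, $\phi$ is regarded as a diffeomorphism of $\RR$ satisfying
$\phi(t,a+2L)=\phi(t,a)+2L$.

\begin{lemma}\label{lem:three}
Let $L<\frac\pi4$ and $0<h\le L$. Then
\[
y(t,a)^{-2}\le\frac Ch\exp\Big(C\int_0^t\!\int_{a-h}^{a+h}|\omega|\,y^{-2}\dd a'\dd s\Big),
\]
where $C$ depends only on $L$.
\end{lemma}
\begin{proof}
Let $\theta_0=\phi(t,a)$, $\theta_\pm=\phi(t,a\pm h)$ and
$\ell_\pm=|\theta_\pm-\theta_0|\le2L<\frac\pi2$. Put $f=\cot\ell_-+\cot\ell_+$ and
\[
K(\zeta)=\frac{\sin2(\zeta-\theta_-)}{\sin^2\ell_-}\ \text{ on }(\theta_-,\theta_0),
\qquad
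K(\zeta)=-\frac{\sin2(\theta_+-\zeta)}{\sin^2\ell_+}\ \text{ on }(\theta_0,\theta_+).
\]
Since $K''+4K=0$ on each piece, integration by parts gives
\[
\int_{\theta_-}^{\theta_+}\omega K
=2G'(\theta_0)f-\frac{w(\theta_0)-w(\theta_-)}{\sin^2\ell_-}
-\frac{w(\theta_+)-w(\theta_0)}{\sin^2\ell_+}
=-2v(\theta_0)f+\dot f .
\]
That is,
\[
\frac{\mathrm d}{\mathrm dt}\log(y^{-2}f)=\frac1f\int_{\theta_-}^{\theta_+}\omega K .
\]
On each piece, $|K|/f\le4\ell_\pm/\sin2\ell_\pm\le C$. Moreover $f\ge\cot2L>0$ and
$f|_{t=0}\le2/h$. Integrate in time and use $\mathrm d\zeta=y^{-2}\dd a'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global} in case \textup{(A)}]
Let $M_0=\|v(0)\|_{L^\infty}$ and $Y(t)=\sup_{s\le t,\,a}y(s,a)^{-2}\ge1$. By Lemma
\ref{lem:sign}, $y$ is convex in time, so $\dot y\ge-M_0$. There is also a
constant $\Gamma\ge1$ such that $V(s,a)\le\Gamma V(s,a')$ for all labels $a,a'$.

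\smallskip\noindent\underline{Step 1.} We claim that for every label $a$,
\begin{equation}\label{eq:vplus}
\int_0^tv_+\dd s\le\Gamma\log\big(1+2M_0tY(t)\big).
\end{equation}
Since $\int_0^Ly^{-2}\dd a=L$, some label $a'$ has $y(t,a')\le1$. Put
\[
z(s)=y(s,a')\Big(1+2M_0\int_0^sy(\tau,a')^{-2}\dd\tau\Big).
\]
Then $\ddot z=V(\cdot,a')z$, $z(0)=1$ and $\dot z(0)\ge M_0$. So
$\bar v=\Gamma\dot z/z$ is nonnegative, $\bar v(0)\ge M_0$, and
$\dot{\bar v}+\bar v^2\ge\Gamma V(\cdot,a')\ge V(\cdot,a)$. Comparison with
\eqref{eq:Q} gives $v(\cdot,a)\le\bar v$, and \eqref{eq:vplus} follows by
integration.

\smallskip\noindent\underline{Step 2.} Since $0\le-Q/P\le V$, identity
\eqref{eq:omega} gives $|\dot\omega|\le Cy\ddot y$. While $y$ decreases we have
$y\le1$, so this phase contributes at most $M_0$ to $\int_0^ty\ddot y$. The
subsequent increasing phase contributes at most $y(t)\dot y(t)$. Hence
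\begin{equation}\label{eq:omegabound}
|\omega|\le C+Cy^2v_+ .
\end{equation}

\smallskip\noindent\underline{Step 3.} Insert \eqref{eq:omegabound} in Lemma
\ref{lem:three}, and use $\int_{a-h}^{a+h}y^{-2}\le2L$ and \eqref{eq:vplus}. We
obtain
\[
Y(t)\le\frac Che^{Ct}\big(1+2M_0tY(t)\big)^{Ch},
\]
with $C$ independent of $h$. Choosing $h$ with $Ch\le\frac12$ gives
$Y(t)\le Ce^{Ct}$.

\smallskip\noindent\underline{Step 4.} Let $M_\pm$ be the maximum of $v_\pm$ on
$[0,t]\times[0,L]$. Since $v=\dot y/y$, we have $M_-\le M_0Y(t)^{1/2}$. Since
$\int v\dd\theta=0$, we have $E\le2LM_-\max\{M_+,M_-\}$ on $[0,t]$. If $M_+>M_0$,
the maximum of $v$ is attained at a positive time, where $\dot v\ge0$, and there
\eqref{eq:Q} gives $M_+^2\le V\lesssim E$. Thus $M_+\le M_0+CM_-\le Ce^{Ct}$, and
$T_*=\infty$. By \eqref{eq:vplus}, $y\le Ce^{Ct}$ as well. The bounds on $P'$ and
$G''$ follow from \eqref{eq:lagr} and \eqref{eq:omegabound}.
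\end{proof}

\subsection{Monotone densities}
Here we make no use of the sign of the pressure. The reflection
$\theta\mapsto L-\theta$, $(g,G)\mapsto(-g,-G)$ lets us assume that $P_0'\le0$ on
$[0,L]$.

\begin{lemma}\label{lem:signed}
Assume \textup{(B)} and $P'\le0$. Let $g^1\ge0$, let $G^1$ be given by
\eqref{eq:green} with source $g^1$, and put $v^1=-(G^1)'$ and
$U=\int\zeta(L-\zeta)g^1\dd\zeta$. Then $G^1\le0$, $Pv^1$ is nonincreasing, and
\begin{gather}
\theta(L-\theta)U\lesssim|G^1(\theta)|\lesssim U,\qquad
v^1(\theta)\le\alpha|G^1(\theta)|/\theta,\label{eq:s1}\\
v^1(0)\approx\int(L-\zeta)g^1\dd\zeta,\qquad \|v^1\|_{L^1}\lesssim U,\qquad
\|v^1\|_{L^\infty}\lesssim\|g^1\|_{L^1}.\label{eq:s2}
\end{gather}
\end{lemma}
\begin{proof}
The sign of $G^1$, its two-sided bound, and the bounds on $v^1(0)$ and
$\|v^1\|_{L^\infty}$ follow from \eqref{eq:green} and Lemma \ref{lem:bounds}. Next,
$(Pv^1)'=4PG^1-g^1\le0$. So $v^1$ changes sign at most once, and
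$\|v^1\|_{L^1}=2\max|G^1|$. If $v^1(\theta)>0$, then $v^1\ge v^1(\theta)/\alpha$
on $[0,\theta]$, and hence
$|G^1(\theta)|=\int_0^\theta v^1\ge\theta v^1(\theta)/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global} in case \textup{(B)}]
Suppose that $T_*<\infty$. Constants may now depend on $T_*$. Following
\eqref{eq:lagr}, split $g=g^0+g^1$ with $g^0=g_0(a)$ and $g^1=|P_0'(a)|k\ge0$, and
split $G$ and $v$ accordingly. Then $\|G^0\|_{C^1}\le C$, so
$|G^0|\le C\theta(L-\theta)$. Lemma \ref{lem:signed} applies to $g^1$. Put
\[
M(t)=1+\sup_{s\le t}\|v(s)\|_{L^\infty},\qquad N(t)=1+\sup_{s\le t}|v(s,0)| .
\]
We show that $M$ is bounded, which contradicts Proposition \ref{prop:lwp}.

\smallskip\noindent\underline{Step 1.} Fix $0<\eta\le L/2$ and a particle with
$\phi(t,a)\ge\eta$. Since $\dot\phi\le C\phi$, we have
$\phi(s,a)\ge\eta':=\eta e^{-CT_*}$ for $s\le t$. Integrating
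$\dot\phi=2G^0-2|G^1|$ gives $\int_0^t|G^1|\dd s\le C$ along the trajectory. By
\eqref{eq:s1}, $\int_0^t(v_++|w|)\dd s\le C_\eta$. In particular $y\le C_\eta$ on
$[0,t]$. Now $y^2|v|=2y^2v_+-\frac12(y^2)^{\boldsymbol\cdot}$ and
$|v|+|w|\lesssim M$. So \eqref{eq:ode} gives, for $0\le t_1\le t$,
\begin{equation}\label{eq:k}
k(t,a)\le k(t_1,a)+C_\eta M(t)\sup_{t_1\le s\le t}y(s,a)^2
\qquad\text{if }\phi(t,a)\ge\eta .
\end{equation}

\smallskip\noindent\underline{Step 2.} Taking $t_1=0$ and $\eta=L/2$ in
\eqref{eq:k} shows that $g^1\le CM$ on $[L/2,L]$. By \eqref{eq:s2}, for small
$\ve>0$,
\[
\|v\|_{L^\infty}\lesssim1+\int_0^{L-\ve}g^1+\int_{L-\ve}^Lg^1
\lesssim\ve^{-1}N+\ve M .
\]
Hence $M\le CN$. We also have
$|Q|\lesssim E\le\|v\|_{L^1}\|v\|_{L^\infty}\lesssim(1+U)N$. At $\theta=0$ we have
$w=0$ and $v\ge-C$, and \eqref{eq:Q} gives
\[
\frac{\mathrm d}{\mathrm dt}v(t,0)\le-v(t,0)^2+C\big(1+U(t)\big)N(t).
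\]
We use this twice. Discarding the quadratic term and applying Gr\"onwall's
inequality gives the first bound below. Evaluating at a time where $v(\cdot,0)$ is
maximal gives the second:
\begin{equation}\label{eq:two}
M(t)\le C\exp\Big(C\int_0^tU\Big),\qquad M(t)\le C\Big(1+\sup_{s\le t}U(s)\Big).
\end{equation}
By the first bound we may assume that $\int_0^{T_*}U=\infty$. Splitting the
integral defining $U$ at $\eta$ and using \eqref{eq:s2}, we get
$U\le C\eta M+C\sup_{\phi\ge\eta}k$, with $C$ independent of $\eta$. Fix $\eta$ so
small that the second bound in \eqref{eq:two} yields
\begin{equation}\label{eq:Mk}
M(t)\le C+C\sup\{k(s,a):\ s\le t,\ \phi(s,a)\ge\eta\}.
\end{equation}

\smallskip\noindent\underline{Step 3.} We claim that
\begin{equation}\label{eq:small}
\sup\{y(t,a):\ \phi(t,a)\ge\eta'\}\longrightarrow0\qquad\text{as }t\uparrow T_* .
\end{equation}
By \eqref{eq:s1},
$\frac{\mathrm d}{\mathrm dt}\log\frac{\phi}{L-\phi}\le C-cU$ with $c>0$. So
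$\phi(t,a)\to0$ for every $a<L$. The set of labels with
$\eta'/2\le\phi(t,a)\le\eta'$ therefore has measure tending to zero, and this
measure is $\int_{\eta'/2}^{\eta'}y^2\dd\theta$. Hence there are labels $a_t$ with
$\phi(t,a_t)\le\eta'$ and $y(t,a_t)\to0$. Since $Pv^1$ is nonincreasing and the
flow preserves order, integration in time gives
\[
P_0(a)\log y(t,a)\le P_0(a_t)\log y(t,a_t)+C\qquad\text{for }a\ge a_t .
\]
This proves \eqref{eq:small}.

Finally, take $t_1$ close to $T_*$. By \eqref{eq:k}, \eqref{eq:Mk} and
\eqref{eq:small}, $M(t)\le C+C\max_ak(t_1,a)+\frac12M(t)$ for all $t<T_*$. So $M$
is bounded.
\end{proof}

\subsection{Homogenization for signed data}
For $g_0\ge0$ and $P_0'\le0$, it is shown in the last section of \cite{S} that
either the density homogenizes or $g$ relaxes in a time-averaged sense. In fact
the first alternative always holds, unless the fluid is at rest.

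\begin{proposition}
Assume \textup{(B)}, and let $P_0'\le0$ and $g_0\ge0$ on $[0,L]$, with
$g_0\not\equiv0$. Then $P(t,\theta)\to\min P_0$ as $t\to\infty$ for every
$\theta\in(0,L]$.
\end{proposition}
\begin{proof}
Now $g=g_0+|P_0'|k\ge0$, and Lemma \ref{lem:signed} applies to $g$ itself, with
constants independent of time. So $w<0$ on $(0,L)$ and trajectories decrease. Let
$a_*=\sup\{a:\phi(t,a)\to0\}$.

If $a_*<a<L$, then $\phi(t,a)$ decreases to some $\eta>0$. By \eqref{eq:s1},
$\int_0^\infty U<\infty$, and $y(t,a')\le C_\eta$ for all $t$ and all $a'\ge a$.
Therefore
\[
U(t)\gtrsim\int_a^L(L-a')\big(g_0(a')+|P_0'(a')|k(t,a')\big)\dd a' .
\]
The right side is nondecreasing in $t$, so it vanishes. As $k>0$ for $t>0$, we
get $P_0'=0$ on $(a,L)$. Thus $P_0(a_*)=\min P_0$. If $a_*=0$, then $P_0$ is
constant. Otherwise, for $\theta>0$ and $a<a_*$ we eventually have
$\phi(t,a)<\theta$, and so $P(t,\theta)\le P_0(a)$. Let $a\uparrow a_*$.
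\end{proof}

\section{Finite-time blow-up}\label{sec:blowup}
Call $P$ \emph{resonant} if $\mu(P)=0$. For resonant $P$ with positive minimizer
$\chi$, put
\begin{equation}\label{eq:I}
I_1=-12\int P\chi^2\chi',\qquad I_2=\int P\chi'^3-8\int P\chi^2\chi' .
\end{equation}
Integration by parts and $\LL_P\chi=0$ give $I_1=4\int P'\chi^3$ and
$I_2=\int P'\chi\chi'^2$ if $P$ is smooth. If $P$ is a step function with jumps
$[P]$, they give
\begin{equation}\label{eq:Ijump}
I_1=4\sum[P]\,\chi^3,\qquad I_2=\sum[P]\,\chi\,\chi'_-\chi'_+ ,
\end{equation}
where $\chi'_\pm$ are the one-sided derivatives at a jump. We shall need the
condition
\begin{equation}\label{eq:cond}
(I_2-I_1)(3I_2-I_1)>0 .
\end{equation}
It does not depend on the normalization of $\chi$, and it holds if $I_2<0<I_1$ or
if $I_2/I_1>1$.

\subsection{Resonant profiles}
\begin{lemma}\label{lem:profiles}
In each case of Theorem \ref{thm:blowup} there is a smooth, even, $2L$-periodic,
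resonant $P_*$ of contrast $\alpha$ that satisfies \eqref{eq:cond}. In case
\textup{(ii)} it is monotone on $[0,L]$.
\end{lemma}
\begin{proof}
We first find a family of step functions $P^s$ along which $\mu$ changes sign,
such that every resonant member satisfies \eqref{eq:cond}.

In case (i), let $P^s=\alpha$ on $(s,s+\frac L2)$ and $P^s=1$ elsewhere, for
$\frac L4\le s\le\frac L2$. For $s=\frac L2$, direct calculation gives $b>0$ on
$(0,L]$, so $\mu>0$. For $s=\frac L4$, the inequality $\alpha>\cot^2\frac L2$ says
that $b'$ has a zero $\theta_1<\frac L2$. The test function
$b(\min\{\theta,\theta_1,L-\theta\})$ then shows that $\mu<0$.

Suppose that $P^s$ is resonant, with $\frac L4<s<\frac L2$. The outer intervals
have lengths $\ell_1=s>\ell_2=\frac L2-s$, both less than $\frac\pi4$. So $\chi$
increases on the first and decreases on the second. Up to a positive factor,
$\chi=\cos2(\theta-\theta_0)$ on the middle interval, and $\theta_0$ lies inside
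it. Put $z_1=2(\theta_0-s)$ and $z_2=2(s+\frac L2-\theta_0)$, so that
$z_1+z_2=L<\frac\pi2$. Continuity of $P\chi'/\chi$ gives
$\cot2\ell_j=\alpha\tan z_j$, whence $z_1<z_2$. By \eqref{eq:Ijump},
\[
I_1=4(\alpha-1)(\cos^3z_1-\cos^3z_2)>0,\qquad
I_2=2\alpha(\alpha-1)(\sin z_1\sin2z_1-\sin z_2\sin2z_2)<0 .
\]

In case (ii), let $P^s=\alpha$ on $(0,L-s)$ and $P^s=1$ on $(L-s,L)$, for
$0<s\le\frac\pi{24}$. With $z=\frac\pi6-2s$, we find
$2\alpha\,b(L)=\cos z\cos2s-\alpha\sin z\sin2s$, and $\mu$ has the sign of $b(L)$.
This is positive for small $s$. It is negative at $s=\frac\pi{24}$, because
$\alpha>7+4\sqrt3=\cot^2\frac\pi{12}$. At a resonant value of $s$ we have $z>2s$,
and at the jump $\chi'_-/\chi=-2\tan z$ and $\chi'_+/\chi=-2\cot2s$. So
$I_2/I_1=\tan z\cot2s>1$.

In both cases, restrict $s$ to a compact interval at whose ends $\mu$ has opposite
signs and on which the jumps avoid $0$ and $L$. Mollify $P^s$ at a small scale
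$\ve$. The result is constant near $0$ and $L$, so it has a smooth even periodic
extension. Suppose densities converge almost everywhere, with uniform upper and
lower bounds. By continuous dependence for the first order system, $\mu$
converges and $(b,Pb')$ converges uniformly. So for small $\ve$ the intermediate
value theorem gives a resonant mollified profile, with parameter $s_\ve$. Along a
subsequence, $s_\ve$ tends to a resonant value of $s$ and the integrals
\eqref{eq:I} converge. Hence \eqref{eq:cond} holds for some small $\ve$.
\end{proof}

\subsection{The approach to resonance}
\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Let $P_*$ be given by Lemma \ref{lem:profiles}, with positive minimizer $\chi_*$
of unit $L^2$ norm. Let $\sigma$ be the common sign of $I_2-I_1$ and $3I_2-I_1$.
The eigenvalue $\mu$ is simple. So along a $C^1$ family of densities with
normalized positive minimizers $\chi$,
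\begin{equation}\label{eq:mudot}
\frac{\mathrm d\mu}{\mathrm dt}=\int\partial_tP\,(\chi'^2-4\chi^2).
\end{equation}

\smallskip\noindent\underline{Step 1: the data.} Transport $P_*$ for a short time
by the smooth odd vector field $-2\sigma\chi_*$. By \eqref{eq:mudot}, $\mu$
initially increases at the rate $2|I_2-I_1|$. We obtain smooth even densities
$P_0$, arbitrarily close to $P_*$ in $C^2$, with $\mu_0=\mu(P_0)$ positive and
arbitrarily small. They have the contrast of $P_*$, and they are monotone if $P_*$
is. Let $\chi_0$ be the minimizer for $P_0$, and take $g_0=-\sigma\mu_0\chi_0$, so
that $G(0)=\sigma\chi_0$. Consider the solution of Proposition \ref{prop:lwp}, and
put $A(t)=\|G(t)\|_{L^2}$. Then $A(0)=1$.

\smallskip\noindent\underline{Step 2: differential inequalities.} Assume that, on
an initial time interval,
\begin{equation}\label{eq:boot}
\|P-P_*\|_{C^1}\le\eta,\qquad \|g\|_{L^\infty}\le\eta A,\qquad A\ge\tfrac12 .
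\end{equation}
Write $o(1)$ for quantities that tend to zero with $\eta$. Then $\mu=o(1)$ and
$\chi=\chi_*+o(1)$ in $C^1$, and the second Dirichlet eigenvalue of $-\LL_P$ is
bounded below by a positive constant. Hence
$\|G-\langle G,\chi\rangle\chi\|_{C^1}\lesssim\|g\|_{L^\infty}$. By continuity in
time, $G=\sigma A(\chi_*+o(1))$ in $C^1$. Since $\partial_tP=-2GP'$, formula
\eqref{eq:mudot} gives
\begin{equation}\label{eq:mu}
\dot\mu=-A\big(2|I_2-I_1|+o(1)\big).
\end{equation}
Differentiating $\LL_PG=g$ in time gives $\LL_P\partial_tG=F$, where for
$f\in H^1_0(0,L)$
\[
\langle F,f\rangle=2\int g\,(Gf)'-\int P'(4G^2+G'^2)f-2\int GP'(G'f'-4Gf).
\]
Thus $\|F\|_{H^{-1}}\lesssim A^2$ and
$\langle F,\chi\rangle=-A^2(3I_2-I_1+o(1))$. The spectral gap gives
$\partial_tG=-\mu^{-1}\langle F,\chi\rangle\chi+O(A^2)$ in $L^2$. Pairing with $G$,
we obtain
\begin{equation}\label{eq:A}
\mu\dot A=A^2\big(|3I_2-I_1|+o(1)\big).
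\end{equation}
Fix $\eta$ so small that $-\dot\mu\approx A$, $\mu\dot A\approx A^2$ and
$4G^2+G'^2\approx A^2$. The last is possible because $\chi_*$ and $\chi_*'$ have
no common zero.

\smallskip\noindent\underline{Step 3: conclusion.} As long as \eqref{eq:boot}
holds, $\mu$ decreases and $A$ increases. Then \eqref{eq:mu} and \eqref{eq:A} give
\[
\int_0^tA\lesssim\mu_0,\qquad \int_0^tA^2\lesssim\mu_0A(t).
\]
By \eqref{eq:ode}, $y=1+O(\mu_0)$, $\phi=a+O(\mu_0)$ and $k\lesssim\mu_0A$. By
\eqref{eq:lagr}, $\|P-P_0\|_{C^1}\lesssim\mu_0$ and
$\|g\|_{L^\infty}\lesssim\mu_0A$. If $P_0$ is close enough to $P_*$, these bounds
strictly improve \eqref{eq:boot}. So \eqref{eq:boot} holds on all of $[0,T_*)$.

Since $A\ge1$ and $\int_0^tA\lesssim\mu_0$, the time $T_*$ is finite. By
\eqref{eq:mu} and \eqref{eq:A}, $\log A\approx\log(\mu_0/\mu)$. If $A$ were
bounded, then $\|G\|_{C^1}+1/\mu$ would be bounded too, contrary to Proposition
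\ref{prop:lwp}. So $A\to\infty$ and $\mu\to0$. Finally,
$|u|=|x|(4G^2+G'^2)^{1/2}\approx A|x|$. Uniqueness follows from Proposition
\ref{prop:unique}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{CFQ} D.~Cao, J.~Fan and G.~Qin, Gradient growth and relaxation to jump
profiles for 3-fold symmetric scale-invariant Euler flows, arXiv:2608.16755.

\bibitem{CWZZ} Q.~Chen, D.~Wei, P.~Zhang and Z.~Zhang, Nonlinear inviscid damping
for 2-D inhomogeneous incompressible Euler equations, preprint (2023).

\bibitem{CLM} D.~C\'ordoba, A.~La\'in-Sanclemente and L.~Mart\'inez-Zoroa,
Vorticity blow-up for the 2D incompressible non-homogeneous Euler equations with
uniform $C^{1,\sqrt{4/3}-1-\ve}$ force, arXiv:2605.29866.

\bibitem{Danchin} R.~Danchin, On the well-posedness of the incompressible
density-dependent Euler equations in the $L^p$ framework,
\emph{J. Differential Equations} 248 (2010), 2130--2170.

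\bibitem{EJ} T.~M.~Elgindi and I.-J.~Jeong, Symmetries and critical phenomena in
fluids, \emph{Comm. Pure Appl. Math.} 73 (2020), 257--316.

\bibitem{EMS} T.~M.~Elgindi, R.~W.~Murray and A.~R.~Said, On the long-time behavior
of scale-invariant solutions to the 2d Euler equation and applications,
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} (4) 58 (2025), 943--970.

\bibitem{LH} M.~S.~Longuet-Higgins, A class of exact, time-dependent, free-surface
flows, \emph{J. Fluid Mech.} 55 (1972), 529--543.

\bibitem{PS} L.~C.~Piccinini and S.~Spagnolo, On the H\"older continuity of
solutions of second order elliptic equations in two variables,
\emph{Ann. Scuola Norm. Sup. Pisa} (3) 26 (1972), 391--402.

\bibitem{S} I.~Suleiman, A well-posedness theory for the 2D inhomogeneous
incompressible Euler equations and a class of global-in-time solutions,
arXiv:2610.30096.
\end{thebibliography}
\end{document}
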